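\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rd}{\,\mathrm{d}}
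\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tp}{\widetilde{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Fine Geometric Expansion of the Jacquet--Rallis Relative Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
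We make all geometric terms of the Jacquet--Rallis relative trace formula on the general linear group explicit, with no condition on the test function. Each term is an absolutely convergent sum of Euler products in the optimal half-plane $\Re(s)<-1$, and a smoothed form of this sum gives its value at $s=0$. Finitely many of the summands are the regular orbital integrals of Lu. The others are new, and they vanish when the test function has regular support at one place. We also determine the geometric terms for which finitely many Euler products suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative trace formula (RTF) of Jacquet and Rallis \cite{JR11} underlies the proof of the Gan--Gross--Prasad conjecture for $\U(n)\times\U(n+1)$, see \cite{Zha14,BPCZ}. A coarse form of it, valid for all test functions, was obtained by Zydor \cite{Zyd20} and developed in \cite{CZ21,BPCZ}. Its terms are defined by truncation, and a fine form should make them explicit. For recent progress on the spectral side see Boisseau \cite{Boi}. This article treats the geometric side for the general linear group.

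Let $E/F$ be a quadratic extension of number fields, $\bA$ the ad\`ele ring of $F$, and $\eta$ the associated quadratic character. The group $\rG'=\Res_{E/F}(\GL_n\times\GL_{n+1})$ contains the diagonal subgroup $\rH_1=\Res_{E/F}\GL_n$ and the subgroup $\rH_2=\GL_n\times\GL_{n+1}$. Put $\eta(g,h')=\eta(\det g)^{n+1}\eta(\det h')^n$ on $\rH_2(\bA)$. Let $\rB$ be the GIT quotient of $\rG'$ by $\rH_1\times\rH_2$, and $\rG'_b$ the fiber over $b\in\rB(F)$. Fix a unitary Hecke character $\xi$ of $E$ that is trivial on $\R_{>0}$. For $f\in\cS(\rG'(\bA))$, the geometric term $I_b(f,\xi,s)$ is a regularization of
\[
\int_{[\rH_1]}\int_{[\rH_2]}\sum_{\gamma\in\rG'_b(F)}f(h_1^{-1}\gamma h_2)\,\xi(\det h_1)\,|\det h_1|^s\,\eta(h_2)\rd h_1\rd h_2 .
\]
It is defined for $s\ne\pm1$. The term that occurs in the Jacquet--Rallis RTF is $I_b(f)=I_b(f,1,0)$.

For regular semisimple $b$ this is an orbital integral. On the Lie algebra, Zydor \cite{Zyd18} computed the terms of the relatively regular semisimple classes. The most general result so far is due to Lu \cite[Theorem 6.1]{Lu}. Call an element regular if its stabilizer is trivial. Lu attaches a regularized Euler product $I_\gamma$ to each of the finitely many regular orbits in $\rG'_b(F)$. He proves
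\begin{equation}\label{eq:Lu}
I_b(f,\xi,s)=\sum_{\gamma\text{ regular}}I_\gamma(f,\xi,s)
\end{equation}
under the hypothesis that $f=f_vf^v$, with $f_v$ supported on regular elements. We compute $I_b(f,\xi,s)$ without this hypothesis.

\subsection{Global Results}
A Cayley transform turns $f$ into a Schwartz function $\varphi_{f,s}$ on $\gl_{n+1}(\bA)$. It turns $b$ into a pair of polynomials, namely the characteristic polynomials of a matrix and of its upper left $n\times n$ block. Let $\Delta_b\in F[t]$ be their greatest common divisor.

For a monic polynomial $D$, put $\cM_D=F[t]\oplus F[t]/(D)$. Write $\ch$ for the characteristic polynomial of $t$ on a finite-dimensional $F[t]$-module. Let $\cY_b$ be the set of tuples $y=(D;\cL_1\subset\dots\subset\cL_k)$, with $k\ge0$, in which the $\cL_i$ are proper submodules of $\cM_D$ of finite codimension and
\begin{equation}\label{eq:index}
D\cdot\prod_{i=1}^k\ch(\cM_D/\cL_i)=\Delta_b .
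\end{equation}
We call $y$ \emph{regular} if $D$ is prime to $\Delta_b/D$ and every $\ch(\cM_D/\cL_i)$ is squarefree.

A tuple $y$ determines a parabolic subalgebra $\fm\oplus\fn$ of $\gl_{n+1}$, an element $X\in\fm$, and a linear form $U\mapsto\tr(YU)$ on $\fn$ (Subsection \ref{subsec:classes}). Let $N$ be the unipotent radical of the corresponding parabolic subgroup of $\GL_n$. We define the \emph{Whittaker orbital integral} $O_y$ by
\begin{align*}
W_\varphi(y;g)&=\int_{\fn(\bA)}\varphi\bigl(g^{-1}(X+U)g\bigr)\psi(\tr YU)\rd U,\\
O_y(f,\xi,s)&=\int_{N(\bA)\backslash\GL_n(\bA)}W_{\varphi_{f,s}}(y;g)\,(\xi\eta)(\det g)\,|\det g|^s\rd g .
\end{align*}

\begin{theorem}[See Subsection \ref{subsec:main}]\label{thm:A}
Let $b\in\rB(F)$, $f\in\cS(\rG'(\bA))$ and $\Re(s)<-1$.
\begin{enumerate}
\item We have
\[
I_b(f,\xi,s)=\sum_{y\in\cY_b}O_y(f,\xi,s).
\]
The sum and the integrals over $g$ converge absolutely, and each $O_y$ is an Euler product.
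\item The regular $y\in\cY_b$ correspond bijectively to the regular orbits $\gamma$ in $\rG'_b(F)$, and $O_y=I_\gamma$. Hence
\[
I_b(f,\xi,s)=\sum_{\gamma\text{ regular}}I_\gamma(f,\xi,s)+\sum_{y\text{ not regular}}O_y(f,\xi,s).
\]
\item If $f=f_vf^v$ with $f_v$ supported on regular elements, then $O_y(f,\xi,s)=0$ for each $y$ that is not regular.
\end{enumerate}
\end{theorem}

The half-plane cannot be enlarged unless $\Delta_b=1$ (Remark \ref{rmk:optimal}). The point $s=0$ is reached by inserting the weight
\[
\mathsf V(x)=\frac1{2\pi i}\int_{\Re(s)=2}x^{-s}(1-s^2)^ne^{s^2}\frac{\mathrm ds}{s}.
\]

\begin{theorem}[See Theorem \ref{thm:central}]\label{thm:B}
Let $\xi=1$, $\varphi=\varphi_{f,0}$ and $\varphi^\top(Z)=\varphi(Z^\top)$. For all $f$ and $b$ we have the absolutely convergent expansion
\[
I_b(f)=\sum_{y\in\cY_b}\int_{N(\bA)\backslash\GL_n(\bA)}W_{\varphi+\varphi^\top}(y;g)\,\eta(\det g)\,\mathsf V(|\det g|)\rd g .
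\]
\end{theorem}

The set $\cY_b$ is infinite as soon as $\Delta_b$ has a repeated factor. No finite formula exists in that case.

\begin{theorem}[See Subsection \ref{subsec:sharp}]\label{thm:C}
For $b\in\rB(F)$ the following are equivalent.
\begin{enumerate}
\item $\Delta_b$ is squarefree.
\item The identity \eqref{eq:Lu} of meromorphic functions holds for all $f\in\cS(\rG'(\bA))$.
\item For some $s$ with $\Re(s)<-1$, the distribution $I_b(\cdot,\xi,s)$ is a finite sum of Euler products.
\end{enumerate}
\end{theorem}

\subsection{Local Results}
The local factors $O_{y,v}$ converge for $\Re(s)<-1$, and they transform under the group by the same character as $I_b$. Proposition \ref{prop:support} shows that $O_{y,v}$ is supported on non-regular elements whenever $y$ is not regular. Lemma \ref{lem:separate} shows that the members of certain infinite families of $y$ can be separated at a single finite place. These two facts give Theorem \ref{thm:A}(3) and Theorem \ref{thm:C}.

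\subsection{Remarks}
The proof of Theorem \ref{thm:A}(1) has three steps. A Hecke operator kills the constant terms of the test function, so that the truncation disappears. Repeated Poisson summation then expands the kernel, which gives the formula for very negative $\Re(s)$. Finally, positivity and Landau's theorem give the full half-plane.

Regularization by Hecke operators goes back to Kudla--Rallis \cite{KR94} and Ichino \cite{Ich01}. Our expansion of the kernel is modelled on the Fourier expansion of cusp forms by Piatetski-Shapiro and Shalika \cite{Sha74}. That expansion is used for regularized Rankin--Selberg periods in \cite{IY15,Yan}. Terms of a similar shape to ours occur in the Jacquet--Zagier formula \cite{JZ87} and in Cheng's draft \cite{Che} on its analogue for $\gl_n$; we use no result of these papers. The equation and the stability condition imposed on $(X,Y)$ are graded forms of the ADHM conditions \cite{Nak99}. Lu's theorem is an input only for the identification $O_y=I_\gamma$.

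Two things are not proved here. We do not continue the non-regular $O_y$ individually beyond $\Re(s)<-1$. Also, Theorem \ref{thm:C} says nothing about the single point $s=0$; we show that \eqref{eq:Lu} fails there only for $n=2$.

The article is organized as follows. Section \ref{sec:prelim} contains the linear algebra. Section \ref{sec:RTF} recalls the coarse formula, reduces to the Lie algebra and constructs the Hecke operator. Section \ref{sec:globalI} proves the expansion on the Lie algebra, Section \ref{sec:local} studies the local factors, and Section \ref{sec:globalII} completes the proofs on the group. Section \ref{sec:two} works out the case $n=2$. It also shows that the ordinary orbital integrals of the non-regular orbits are not summable.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
\begin{itemize}
\item Let $V=F^n$ and $\tV=V\oplus Fe=F^{n+1}$. The group $G=\GL(V)$ acts on $\fg=\End(\tV)$ by $Z\cdot g=g^{-1}Zg$. We put $\varphi^x(Z)=\varphi(Z\cdot x)$.
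\item We fix a nontrivial character $\psi$ of $F\backslash\bA$. Ad\`elic quotients of vector spaces and unipotent groups have volume $1$, and so does the standard maximal compact subgroup $K$ of $G(\bA)$.
\item The letter $\chi$ denotes a unitary Hecke character of $F$ that is trivial on $\R_{>0}$, and $\chi_s(g)=\chi(\det g)|\det g|^s$. The absolute value on $\bA_E^\times$ is normalized so as to extend that of $\bA^\times$.
\item For $z\in\bA^d$ put $\|z\|=\prod_v\max(1,|z_1|_v,\dots,|z_d|_v)$. A polynomial map $\phi$ satisfies $\|\phi(z)\|\ll\|z\|^C$ for some $C$. A Schwartz function is $\ll_r\|z\|^{-r}$ for all $r$. The sum $\sum_{z\in F^d}\|z\|^{-d-2}$ converges. For $\kappa>j$ and $r$ large in terms of $\kappa$, the Godement--Jacquet integral $\int_{\GL_j(\bA)}\|x\|^{-r}|\det x|^\kappa\rd x$ converges.
\end{itemize}

\subsection{Invariants and regular orbits}
Write $Z=\left(\begin{smallmatrix}A&\bv\\ \bu&d\end{smallmatrix}\right)\in\fg$. The GIT quotient of $\fg$ by $G$ is the affine space of pairs $a=(p,\tp)$ of monic polynomials of degrees $n$ and $n+1$. The quotient map is $Z\mapsto(\det(t-A),\det(t-Z))$. We denote the fiber by $\fg_a$ and put $\Delta_a=\gcd(p,\tp)$. For $a$ rational, the elements of $\fg_a(F)$ for which $e$ is a cyclic vector form one $G(F)$-orbit, with trivial stabilizer \cite[Lemma 2.1]{Lu}.

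Let $L$ be a field containing $F$. We allow $n=0$ in the next lemma.

\begin{lemma}\label{lem:module}
If $e$ is a cyclic vector of $Z\in\fg_a(L)$, then
\[
\cM(Z):=\bigl(L[t]\otimes\tV\bigr)\big/(t-Z)\bigl(L[t]\otimes V\bigr)\ \cong\ L[t]\oplus L[t]/(\Delta_a).
\]
\end{lemma}

\begin{proof}
The relations are $(t-A)x=\bu(x)e$ for $x\in V$, and $\bv,A\bv,\dots,A^{n-1}\bv$ is a basis of $V$. The relations for the first $n-1$ basis vectors eliminate all generators except $\bv$ and $e$. One relation remains, of the form $p\bv=qe$. Taking $x=\adj(t-A)\bv$ shows that $q=\bu\adj(t-A)\bv=(t-d)p-\tp$. Thus $\gcd(p,q)=\Delta_a$.
\end{proof}

For any $Z\in\fg_a(L)$, put $V^+(Z)=L[A]\bv$, so that $L[Z]e=V^+(Z)\oplus Le$. The characteristic polynomial of $Z$ on $\tV/L[Z]e=V/V^+(Z)$ divides $p$ and $\tp$. We write it as $\Delta_a/D(Z)$. Then $D(Z)$ is the gcd of the two invariants of $Z|_{L[Z]e}$.

\begin{lemma}\label{lem:regular}
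Let $a$ be rational and $Z\in\fg_a(L)$. Eigenvectors are taken over $\overline L$.
\begin{enumerate}
\item $Z$ is not regular if and only if it has an eigenvector in $V$ whose eigenvalue is a root of $\Delta_a/D(Z)$.
\item If $Z$ is regular, then $D(Z)$ is prime to $\Delta_a/D(Z)$. The function $D$ is locally constant on the regular part of $\fg_a$.
\item $D$ induces a bijection from the regular orbits in $\fg_a(F)$ to the monic divisors $D$ of $\Delta_a$ that are prime to $\Delta_a/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^-$ be the largest $Z$-stable subspace of $V$. The stabilizer of $Z$ consists of the invertible elements $1+h$ with $h\in\Hom_{L[t]}(V/V^+(Z),V^-)$. This gives (1).

Let $\lambda$ be a root of $D(Z)$. By Lemma \ref{lem:module}, $(Z-\lambda)V^+(Z)$ has codimension $2$ in $L[Z]e$. So $Z$ has an eigenvector in $V$ with eigenvalue $\lambda$, and the first claim of (2) follows from (1). For a root $\lambda$ of $\Delta_a$, consider the conditions ``$Z-\lambda$ is not injective on $V$'' and ``$(Z-\lambda)\tV+Le\ne\tV$''. Both are closed, and the second says that $\lambda$ is a root of $\Delta_a/D(Z)$. For regular $Z$ exactly one of them holds. This gives the second claim.

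Let $\Delta_a=\prod\pi_i^{m_i}$ be the factorization into irreducibles. By \cite[Proposition 2.3]{Lu}, the regular orbits are indexed by families of signs $(\varepsilon_i)$. The representative given there has $D=\prod_{\varepsilon_i=+}\pi_i^{m_i}$, which proves (3).
\end{proof}

\subsection{Admissible pairs}\label{subsec:classes}
A \emph{type} is a sequence $\bn=(n_0,\dots,n_k)$ with sum $n$, where $k\ge0$, $n_0\ge0$ and $n_i\ge1$ for $i\ge1$. Write $V=V_0\oplus\dots\oplus V_k$, where $V_i$ is spanned by $n_i$ consecutive basis vectors. Put $\tV_0=V_0\oplus Fe$ and $\tV_i=V_i$ for $i\ge1$. Define
\[
\fm=\bigoplus_i\End(\tV_i),\qquad \fn=\bigoplus_{i<j}\Hom(\tV_j,\tV_i),\qquad \fl=\bigoplus_{i=1}^k\Hom(\tV_{i-1},V_i),\qquad\fz=\fm\oplus\fl .
\]
Let $\tP\subset\GL(\tV)$ be the parabolic subgroup with Lie algebra $\fm\oplus\fn$. Put $P=\tP\cap G=MN$, with $M=\prod\GL(V_i)$. We add a subscript $\bn$ when needed. The group $M$ acts on $\fz$ by conjugation. The components of $z=(X,Y)\in\fz$ are written $X_i\in\End(\tV_i)$ and $Y_i:\tV_{i-1}\to V_i$.

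\begin{definition}
A pair $(X,Y)\in\fz(F)$ is \emph{cyclic} if $e$ generates $\tV$ under $X$ and $Y$. Equivalently,
\begin{equation}\label{eq:cyclic}
\tV_0=F[X_0]e,\qquad V_i=F[X_i]\,Y_i\tV_{i-1}\quad(1\le i\le k).
\end{equation}
It is \emph{admissible} if it is cyclic and $[X,Y]V=0$. Let $\cC^{\mathrm{cyc}}_{a,\bn}\supset\cC_{a,\bn}$ be the sets of cyclic and of admissible pairs with $X\in\fg_a(F)$. Put $\cY_a=\bigsqcup_\bn\cC_{a,\bn}/M(F)$.
\end{definition}

\begin{lemma}\label{lem:chart}
There are finitely many polynomial maps $\beta:\fz\to\bigoplus_i\End(V_i)$ with $\beta(z\cdot m)=m^{-1}\beta(z)$, such that the open sets $\{\det\beta\ne0\}$ cover exactly the cyclic pairs. If $\fs=\{\beta=1\}$, then $(z,m)\mapsto z\cdot m$ is an isomorphism $\fs\times M\to\{\det\beta\neq0\}$. In particular $M$ acts freely on cyclic pairs.
\end{lemma}

\begin{proof}
If $z$ is cyclic, there are words $\mathsf w_1,\dots,\mathsf w_n$ in $X,Y$, of length at most $n$, such that $e,\mathsf w_1e,\dots,\mathsf w_ne$ is a basis of $\tV$. Each $\mathsf w_je$ lies in a single $\tV_i$, and we order the words by increasing $i$. Let $\beta$ be the matrix whose columns are the $V$-components of the $\mathsf w_je$.
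\end{proof}

\begin{proposition}\label{prop:classify}
The set $\cY_a$ is in bijection with the set of tuples $(D;\cL_1\subset\dots\subset\cL_k)$ satisfying \eqref{eq:index} for $\Delta_a$. If $(X,Y)$ represents such a tuple, then $V_i\cong\cM_D/\cL_i$ for $i\ge1$, with $t$ acting by $X_i$. Moreover $D(X+U)=D$ for all $U\in\fn$.
\end{proposition}

\begin{proof}
Put $D'=\prod_{i\ge1}\det(t-X_i)$ and $D=\Delta_a/D'$. The invariants of $X_0$ are $(p/D',\tp/D')$, and $e$ is cyclic for $X_0$. So $D$ determines $X_0$ up to a unique element of $\GL(V_0)(F)$. For each $D$, fix such an $X_0$ and an isomorphism $\cM(X_0)\cong\cM_D$.

The condition $[X,Y]V=0$ says that $Y_1$ extends to an $F[t]$-linear map $\cM(X_0)\to V_1$, and that $Y_2,\dots,Y_k$ are $F[t]$-linear. Condition \eqref{eq:cyclic} says that all these maps are surjective. Such a chain of quotients is classified by the kernels $\cL_i$ of $\cM_D\to V_i$. The last claim holds because $e$ generates $\tV_0$ under $X+U$.
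\end{proof}

We write $D_y$ for the first entry of $y$. If $D$ is prime to $\Delta_a/D$, then the $V_i$ with $i\ge1$ are quotients of $\cM_D/(\Delta_a/D)\cM_D=F[t]/(\Delta_a/D)$. So $V_i\cong F[t]/(D_i)$ with $D_{i+1}\mid D_i$, and the $D_i$ determine $y$. There is exactly one choice in which all $D_i$ are squarefree. By Lemma \ref{lem:regular}(3), the regular $y$ therefore correspond to the regular orbits, via $D_y=D(Z)$.

If $\Delta_a$ is squarefree, every $y$ is regular. If $\pi^2\mid\Delta_a$ with $\pi$ irreducible, the tuples with $D=\Delta_a/\pi$ are not regular, and they form the infinite set $\mathbb P^1(F[t]/(\pi))$.

\subsection{Whittaker orbital integrals}
For $\varphi\in\cS(\fg(\bA))$, $z=(X,Y)\in\fz(\bA)$ and $g\in G(\bA)$, put
\[
W_\varphi(z;g)=\int_{\fn(\bA)}\varphi\bigl((X+U)\cdot g\bigr)\psi(\tr YU)\rd U .
\]
This is a Schwartz function of $z$. For $m\in M(\bA)$ and $1+\epsilon\in N(\bA)$ we have
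\begin{equation}\label{eq:W}
W_\varphi(z;mg)=\delta_{\tP}(m)W_\varphi(z\cdot m;g),\qquad W_\varphi(z;(1+\epsilon)g)=\psi\bigl(\tr([X,Y]\epsilon)\bigr)W_\varphi(z;g).
\end{equation}
The first identity is a change of variables. For the second, note that $(X+U)\cdot(1+\epsilon)\equiv X+U+[X,\epsilon]$ modulo $[\fn,\fn]$, and that $\tr(Y\cdot)$ kills $[\fn,\fn]$. For rational $z$, the resulting character of $[N]$ is trivial exactly when $[X,Y]V=0$.

For $y\in\cY_a$, represented by $z$, we may thus define
\[
O_y(\varphi,\chi,s)=\int_{N(\bA)\backslash G(\bA)}W_\varphi(z;g)\chi_s(g)\rd g
\]
whenever the integral converges absolutely. It does not depend on the choice of $z$, it depends only on the restriction of $\varphi$ to $\fg_a(\bA)$, and
\begin{equation}\label{eq:Oequiv}
O_y(\varphi^x,\chi,s)=\chi_s(x)^{-1}O_y(\varphi,\chi,s).
\end{equation}

For $m=(m_i)\in M(\bA)$ put
\[
\nu_s(m)=\delta_{\tP}(m)\delta_P(m)^{-1}|\det m|^s=|\det m_0|^s\prod_{i\ge1}|\det m_i|^{s-1}.
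\]
For an $M(F)$-stable set $\cC\subset\fz(F)$, a function $\Phi\ge0$ on $\fz(\bA)$ and $\kappa\in\R$, put
\[
\cZ(\cC,\Phi,\kappa)=\int_{[M]}\sum_{z\in\cC}\Phi(z\cdot m)\,\nu_\kappa(m)\rd m .
\]
Let $\Phi_\varphi(z)=\sup_{k\in K}|W_\varphi(z;k)|$. The Iwasawa decomposition and \eqref{eq:W} give
\begin{equation}\label{eq:major}
\int_{P(F)\backslash G(\bA)}\sum_{z\in\cC}|W_\varphi(z;g)|\,|\det g|^\kappa\rd g\le\cZ(\cC,\Phi_\varphi,\kappa).
\end{equation}

\section{Coarse relative trace formulae}\label{sec:RTF}

\subsection{The Lie algebra}
A \emph{Rankin--Selberg parabolic subgroup} is a semi-standard parabolic subgroup $Q$ of $\GL(\tV)$ containing the upper triangular Borel subgroup of $G$. The groups $\tP_\bn$ are examples. For $Z\in\fm_Q(\bA)$ and $g\in G(\bA)$, define the constant term
\[
\varphi_Q(Z;g)=\int_{\fn_Q(\bA)}\varphi\bigl((Z+U)\cdot g\bigr)\rd U .
\]
Put $K_{\varphi,a}(g)=\sum_{Z\in\fg_a(F)}\varphi(Z\cdot g)$. Zydor's modified kernel $K^T_{\varphi,a}$ is $K_{\varphi,a}$ plus truncated sums of values of the $\varphi_Q$ with $Q$ proper \cite[\S3.3]{Lu}. Let $F(g,T)$ be the restriction to $[G]$ of Arthur's characteristic function $F^{\GL_{n+1}}(\cdot,T)$; it has compact support. We use the following known facts, in which $T$ is sufficiently positive.

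\begin{theorem}[Zydor, Lu]\label{thm:coarse}
\leavevmode
\begin{enumerate}
\item The integral $I_a^T(\varphi,\chi,s)=\int_{[G]}K^T_{\varphi,a}(g)\chi_s(g)\rd g$ converges absolutely for all $s$, and is an exponential polynomial in $T$. For $s\ne\pm1$ its purely polynomial term is a constant $I_a(\varphi,\chi,s)$. This constant is continuous in $\varphi$ and holomorphic in $s$, with poles of order at most $n$ at $s=\pm1$.
\item For all $r$, $\ I_a^T(\varphi,\chi,s)=\int_{[G]}F(g,T)K_{\varphi,a}(g)\chi_s(g)\rd g+O(e^{-r\|T\|})$.
\item For $x\in G(\bA)$, $\ I_a(\varphi^x,\chi,s)=\chi_s(x)^{-1}I_a(\varphi,\chi,s)$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3.2]{Lu}, which extends \cite{Zyd18}. The statement about poles is read off from its proof. There $I_a$ is a sum over $Q$ of entire functions divided by $\prod_{\varpi^\vee\in\widehat\Delta_Q^\vee}\langle\underline\rho_{Q,s},\varpi^\vee\rangle$, and each of these at most $n$ factors is a nonzero multiple of $1\pm s$. Part (2) follows from \cite[Proposition A.5]{Lu}.

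Part (3) is proved in \cite{Zyd18} for $\chi=\eta$. We recall the argument, which uses no property of $\eta$. Write $g\in(Q\cap G)(\bA)k(g)$ with $k(g)\in K$. After the substitution $g\mapsto gx^{-1}$, Arthur's identity for the functions $\Gamma'_Q$ expresses $\chi_s(x)I^T_a(\varphi^x,\chi,s)-I_a^T(\varphi,\chi,s)$ as a sum over proper $Q$ of the integrals
\[
\int_{(Q\cap G)(F)\backslash G(\bA)}\Gamma'_Q\bigl(H_Q(g)-T_Q,-H_Q(k(g)x^{-1})\bigr)K^{Q,T}_{\varphi,a}(g)\chi_s(g)\rd g .
\]
Each of them is $e^{\langle\underline\rho_{Q,s},T_Q\rangle}$ times a function of the complementary component of $T$. As $\underline\rho_{Q,s}\ne0$ for $s\neq\pm1$, none has a purely polynomial term.

\subsection{Reduction from the group}\label{subsec:reduction}
The term $I_b(f,\xi,s)$ is the purely polynomial term of an exponential polynomial $I_b^T(f,\xi,s)$ \cite[Theorem 3.1]{Lu}. Let $K_{f,b}(h_1,h_2)=\sum_{\gamma\in\rG'_b(F)}f(h_1^{-1}\gamma h_2)$ and write $h_2=(g,h')$. By \cite[Proposition A.3]{Lu}, which rests on \cite[Theorem 3.3.7.1]{BPCZ}, we have for all $r$
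\begin{equation}\label{eq:groupasymp}
I_b^T(f,\xi,s)=\int_{[\rH_1]\times[\rH_2]}F(g,T)K_{f,b}(h_1,h_2)\,\xi(\det h_1)|\det h_1|^s\eta(h_2)\rd h_1\rd h_2+O(e^{-r\|T\|}).
\end{equation}

Let $\rS=\{x\in\Res_{E/F}\GL_{n+1}:x\bar x=1\}$. The map
\[
\alpha:\rG'\to\rS,\qquad(\gamma_n,\gamma_{n+1})\mapsto(\gamma_n^{-1}\gamma_{n+1})\overline{(\gamma_n^{-1}\gamma_{n+1})}{}^{-1}
\]
is a torsor under $\rH_1\times\GL_{n+1}$. It is surjective on rational, local and ad\`elic points, and $\alpha(h_1^{-1}\gamma h_2)=g^{-1}\alpha(\gamma)g$. Choose a unitary Hecke character $\mu$ of $E$ that extends $\eta$, and put
\begin{gather*}
\Omega_s(\gamma)=\xi(\det\gamma_n)^{-1}|\det\gamma_n|^{-s}\mu(\det\gamma_n^{-1}\gamma_{n+1})^n,\\
f^\rS_s(\alpha(\gamma))=\int_{\rH_1(\bA)}\int_{\GL_{n+1}(\bA)}(f\Omega_s)(h_1^{-1}\gamma h')\rd h'\rd h_1 .
\end{gather*}

Fix $\tau\in E^\times$ with $\bar\tau=-\tau$. Choose $\sigma\in E$ of norm one which is not an eigenvalue of the elements of $\rS_b$. The Cayley map $\fc_\sigma(Z)=-\sigma(\tau+Z)(\tau-Z)^{-1}$ is a $G$-equivariant isomorphism from the preimage of a neighborhood of some rational point $a$ to the preimage of a neighborhood of $b$. In particular $\fg_a\cong\rS_b$. We put $\Delta_b=\Delta_a$ and $\cY_b=\cY_a$.

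At almost all places $\fc_\sigma$ matches the integral points of the two fibers. At the other places we multiply $f_s^\rS\circ\fc_\sigma$ by a cut-off function of the invariants that equals $1$ at $a$, as in \cite[\S5.3]{Lu}. This gives a function $\varphi_{f,s}\in\cS(\fg(\bA))$, holomorphic in $s$, which agrees with $f^\rS_s\circ\fc_\sigma$ on $\fg_a(\bA)$. It is factorizable if $f$ is.

\begin{proposition}\label{prop:reduction}
Let $\chi=\eta\cdot\xi|_{\bA^\times}$ and $s\ne\pm1$. Then $I_b(f,\xi,s)=I_a(\varphi_{f,s},\chi,s)$.
\end{proposition}

\begin{proof}
For $\gamma\in\rG'(F)$ we have $\xi(\det h_1)|\det h_1|^s\eta(h_2)=\Omega_s(h_1^{-1}\gamma h_2)\chi_s(g)$. Unfolding in $h_1$ and $h'$ turns the integral in \eqref{eq:groupasymp} into the integral of Theorem \ref{thm:coarse}(2) for $\varphi_{f,s}$. So the exponential polynomials $I_b^T$ and $I_a^T$ differ by $O(e^{-r\|T\|})$ for all $r$ on an open cone. They are therefore equal.
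\end{proof}

\subsection{Removing the truncation}
We call $\varphi$ \emph{cuspidal} if $\varphi_Q=0$ for all proper Rankin--Selberg parabolic subgroups $Q$. In that case $K^T_{\varphi,a}=K_{\varphi,a}$, so
\begin{equation}\label{eq:cuspidal}
I_a(\varphi,\chi,s)=\int_{[G]}K_{\varphi,a}(g)\chi_s(g)\rd g,
\end{equation}
and the integral converges absolutely for all $s$.

\begin{lemma}\label{lem:Hecke}
For all $\varphi$ and $\chi$ there is a finite linear combination $\varphi'=\sum c_j\varphi^{x_j}$, with $x_j\in G(\bA)$, which is cuspidal and for which $\omega(s)=\sum c_j\chi_s(x_j)^{-1}$ is a nonzero polynomial in $q^s$, for some $q>1$.
\end{lemma}

\begin{proof}
Choose a finite place $w$ at which $\chi$ is unramified and $\varphi$ is $K_w$-invariant. Let $q$ be the cardinality of its residue field. For $h$ in the spherical Hecke algebra $\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathfrak S_n}$ of $G(F_w)$, the function $\varphi'=\int h(x)\varphi^x\rd x$ is a finite combination of translates of $\varphi$.

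It suffices to kill the constant terms along the maximal $Q$. For such $Q$ we have $M_Q=\GL(V')\times\GL(V''\oplus Fe)$, where $V=V'\oplus V''$ and $j_Q=\dim V'\ge1$. Fix $Z\in\fm_Q(\bA)$. The function $\phi(g)=\varphi_Q(Z;g)$ is right $K_w$-invariant, and left invariant under the unipotent radical of $Q\cap G$. Let $\varpi\in G(F_w)$ act by a uniformizer on $V'$ and trivially on $V''$. It commutes with $Z$, so $\phi(\varpi g)=\delta_Q(\varpi)\phi(g)$.

By the Iwasawa decomposition, $h$ acts on $\phi$ through the action of its Satake transform on $\delta_{Q\cap G}^{-1/2}\phi$, restricted to cosets of $(M_Q\cap G)(F_w)$. In the Hecke algebra of that Levi subgroup, $\varpi$ corresponds to a monomial $x_{J_0}=\prod_{i\in J_0}x_i$ with $|J_0|=j_Q$. It acts by a constant $c_Q>0$ that depends only on $Q$ and $w$. Take
\[
h=\prod_{Q\text{ maximal}}\ \prod_{|J|=j_Q}(x_J-c_Q).
\]
This is symmetric, and in the Hecke algebra of each $M_Q\cap G$ it is divisible by $x_{J_0}-c_Q$. Hence $\varphi'$ is cuspidal.

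Finally, $\omega(s)$ is the value of $h$ at the Satake parameter of $\chi_s^{-1}$. So it is a product of factors $cq^{j_Qs}-c_Q$ with $c\neq0$.
\end{proof}

\section{Global Theory I: The Lie algebra}\label{sec:globalI}

For $r>0$ and an integer $c\ge1$, let $\Phi_{r,c}(z)=(1+|z_\infty|)^{-r}1_{c^{-1}\fz(\widehat\cO_F)}(z_f)$. Here $|\cdot|$ is the Euclidean norm of the archimedean matrix entries, and $z_f$ is the finite part of $z$. For any $\varphi$ there is a $c$ such that $\Phi_\varphi\ll_r\Phi_{r,c}$ for all $r$. When the support and level of $\varphi$ at the finite places are fixed, the implied constant is a continuous seminorm of $\varphi$.

\begin{theorem}\label{thm:Lie}
Let $\kappa=\Re(s)<-1$, and let $a$ be a rational point of the quotient.
\begin{enumerate}
\item For all $\bn$ and $c$, the integral $\cZ(\cC_{a,\bn},\Phi_{r,c},\kappa)$ is finite when $r$ is large. Hence $\sum_{y}O_y(\varphi,\chi,s)$ converges absolutely, is continuous in $\varphi$, and is holomorphic in $s$.
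\item For all $\varphi\in\cS(\fg(\bA))$ we have $I_a(\varphi,\chi,s)=\sum_{y\in\cY_a}O_y(\varphi,\chi,s)$.
\end{enumerate}
\end{theorem}

The second sentence of (1) follows from the first by \eqref{eq:major}, since $M(F)$ acts freely on $\cC_{a,\bn}$.

\subsection{Convergence far to the left}

\begin{lemma}\label{lem:crude}
There is $\kappa_0<-1$, depending only on $n$, such that $\cZ(\cC^{\mathrm{cyc}}_{a,\bn},\Phi_\varphi,\kappa)<\infty$ for all $\varphi$, all $\bn$ and all $\kappa<\kappa_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chart} it suffices to bound
\[
\int_{M(\bA)}\sum_{z\in\fs(F)}\Phi_\varphi(z\cdot m)\nu_\kappa(m)\rd m
\]
for one chart. Put $z'=z\cdot m$ and $x=m^{-1}$. Then $x=\beta(z')$, so $\|x\|\ll\|z'\|^C$. Also $z=z'\cdot x$ is $(\det x)^{-1}$ times a polynomial in $z'$, and
\[
\|(\det x)^{-1}\|=|\det x|^{-1}\|\det x\|\ll|\det x|^{-1}\|x\|^n .
\]
Hence $\|z\|\ll|\det x|^{-1}\|z'\|^{C'}$. Let $r_0=\dim\fz+2$. Since $\Phi_\varphi(z')$ decays faster than any power of $\|z'\|$, we get
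\[
\Phi_\varphi(z\cdot m)\ll_r\|z\|^{-r_0}|\det x|^{-r_0}\|x\|^{-r}\qquad\text{for all }r .
\]
The sum over $z$ converges. The remaining integral is bounded by a product of Godement--Jacquet integrals over the blocks of $x$, with exponents at least $-\kappa-r_0$. It converges if $-\kappa-r_0>n$ and $r$ is large.
\end{proof}

\subsection{Fourier expansion of the kernel}

\begin{proposition}\label{prop:Fourier}
Let $\varphi$ be cuspidal. Then
\begin{equation}\label{eq:Fourier}
K_{\varphi,a}(g)=\sum_\bn\ \sum_{\delta\in P_\bn(F)\backslash G(F)}\ \sum_{z\in\cC^{\mathrm{cyc}}_{a,\bn}}W_\varphi(z;\delta g)
\end{equation}
for every $g$ at which the right side converges absolutely. This holds for almost all $g$.
\end{proposition}

\begin{proof}
The last claim follows from Lemma \ref{lem:crude} and \eqref{eq:major}. Let $\Theta_\bn(g)$ be the sum of $W_\varphi(z;g)$ over $z\in\cC^{\mathrm{cyc}}_{a,\bn}$. For $k\ge1$, let $\Xi_\bn(g)$ be the same sum over the larger set of $(X,Y)\in\fz(F)$ with $X\in\fg_a(F)$ that satisfy \eqref{eq:cyclic} in the degrees $0,\dots,k-1$. Both sums converge absolutely, and by \eqref{eq:W} they are left $P_\bn(F)$-invariant.

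Sort the elements $Z\in\fg_a(F)$ by the subspace $V^+(Z)$. Those with $V^+(Z)=V$ give $\Theta_{(n)}(g)$. Let $n_0<n$ and $\bn=(n_0,n-n_0)$. The elements with $V^+(Z)=V_0$ are the $X+U$ with $X\in(\fm\cap\fg_a)(F)$, $e$ cyclic for $X_0$, and $U\in\fn(F)$ arbitrary. Here $\fl$ is dual to $\fn$, so Poisson summation in $U$ gives $\Xi_\bn(g)$. Thus
\begin{equation}\label{eq:step1}
K_{\varphi,a}(g)=\Theta_{(n)}(g)+\sum_{n_0<n}\ \sum_{\delta\in P_{(n_0,n-n_0)}(F)\backslash G(F)}\Xi_{(n_0,n-n_0)}(\delta g).
\end{equation}

Now let $\bn$ be any type with $k\ge1$. Sort the terms of $\Xi_\bn(g)$ by the subspace $V'=F[X_k]Y_k\tV_{k-1}$ of $V_k$. There are three cases.
\begin{itemize}
\item The terms with $V'=V_k$ give $\Theta_\bn(g)$.
\item If $V'=0$, then $Y_k=0$. Let $Q$ be the stabilizer of $\tV_0\oplus\dots\oplus\tV_{k-1}$. Then $\tr(Y\cdot)$ vanishes on $\fn_Q$, so $W_\varphi(z;g)$ is an integral of values of $\varphi_Q$. It is zero.
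\item Let $\dim V'=j$ with $0<j<n_k$, and put $\bn[j]=(n_0,\dots,n_{k-1},j,n_k-j)$. The subspaces $V'$ are parametrized by $P_{\bn[j]}(F)\backslash P_\bn(F)$, with representatives in $\GL(V_k)(F)$. By \eqref{eq:W} we may assume that $V_k=V'\oplus V''$ is the decomposition belonging to $\bn[j]$. The pairs to be summed are then $(X+U',Y)$. Here $X\in\fm_{\bn[j]}(F)\cap\fg_a(F)$, the pair $(X,Y)$ satisfies \eqref{eq:cyclic} for $\bn[j]$ in the degrees $0,\dots,k$, and $U'\in\Hom(V'',V')$ is arbitrary. We have $\fn_{\bn[j]}=\fn_\bn\oplus\Hom(V'',V')$. Poisson summation in $U'$ introduces an arbitrary $Y_{k+1}\in\Hom(V',V'')$ and gives $\Xi_{\bn[j]}(g)$.
\end{itemize}
Hence
\begin{equation}\label{eq:step2}
\Xi_\bn(g)=\Theta_\bn(g)+\sum_{0<j<n_k}\ \sum_{\delta\in P_{\bn[j]}(F)\backslash P_\bn(F)}\Xi_{\bn[j]}(\delta g).
\end{equation}
Substitute \eqref{eq:step2} repeatedly into \eqref{eq:step1}. The process stops because the last block shrinks, and every type occurs exactly once. This gives \eqref{eq:Fourier} as an iterated sum. Absolute convergence allows us to merge the sums over $\delta$.
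\end{proof}

\subsection{Proof of Theorem \ref{thm:Lie}}

\emph{Step 1: the identity for $\kappa<\kappa_0$.} First let $\varphi$ be cuspidal. By Lemma \ref{lem:crude} we may insert \eqref{eq:Fourier} into \eqref{eq:cuspidal} and unfold:
\[
I_a(\varphi,\chi,s)=\sum_\bn\int_{P(F)\backslash G(\bA)}\sum_{z\in\cC^{\mathrm{cyc}}_{a,\bn}}W_\varphi(z;g)\chi_s(g)\rd g .
\]
By \eqref{eq:W}, integration over $[N]$ leaves only the admissible $z$. Since $M(F)$ acts freely on them, the right side is $\sum_yO_y(\varphi,\chi,s)$.

For general $\varphi$, apply this to the function $\varphi'$ of Lemma \ref{lem:Hecke}. By Theorem \ref{thm:coarse}(3) and \eqref{eq:Oequiv}, passing from $\varphi$ to $\varphi'$ multiplies both sides by $\omega(s)\not\equiv0$. Both sides are holomorphic for $\kappa<\kappa_0$, so the identity holds there for $\varphi$.

\emph{Step 2: Gaussians.} Fix $c$. For $R\ge1$ let
\[
\varphi_R(Z)=e^{-|Z_\infty|^2/R^2}\,1_{c^{-1}\fg(\widehat\cO_F)}(Z_f).
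\]
This function is $K$-invariant. For every type and every element of $K$, the function $W_{\varphi_R}(X,Y;\cdot)$ takes there the value
\[
\Psi_R(X,Y)=C_\bn\,R^{\dim_\R\fn(F_\infty)}\,\varphi_R(X)\,e^{-R^2\mathsf q(Y_\infty)}\,1_\Lambda(Y_f).
\]
The constant $C_\bn>0$, the positive definite quadratic form $\mathsf q$ and the compact open subgroup $\Lambda$ do not depend on $R$. By \eqref{eq:W}, $W_{\varphi_R}(z;g)\ge0$ for all admissible $z$ and all $g$.

Take $\chi=1$ and push forward by $\log|\det g|$. This writes $\sum_yO_y(\varphi_R,1,s)=\int_\R e^{sx}\rd\mathsf m(x)$ for a positive measure $\mathsf m$. The integral converges for all $\kappa<\kappa_0$, so the part over $x<0$ converges for all $s$ and is entire. By Step 1 and Theorem \ref{thm:coarse}(1), the part over $x\ge0$ extends holomorphically to $\kappa<-1$. Landau's theorem says that the Laplace transform of a positive measure on a half-line is singular at the real point of its abscissa of convergence \cite[Chapter II, \S5]{Wid41}. So the integral converges for $\kappa<-1$, and there
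\begin{equation}\label{eq:Gauss}
\sum_\bn\cZ(\cC_{a,\bn},\Psi_R,\kappa)=I_a(\varphi_R,1,\kappa)\ll R^{C_1}.
\end{equation}
The bound follows from the continuity of $I_a$, because the Schwartz seminorms of $\varphi_R$ grow polynomially in $R$.

\emph{Step 3: domination.} Let $\theta_R$ be an id\`ele whose archimedean components are $R^{-2}$, and whose finite part is fixed and maps $c^{-1}\fl(\widehat\cO_F)$ into $\Lambda$. Then $\Psi_R(X,\theta_RY)\gg1$ when $z=(X,Y)$ lies in the support of $\Phi_{r,c}$ and $|z_\infty|\le R$. Therefore
\[
\Phi_{r,c}(X,Y)\ll_r\sum_{R=1,2,4,\dots}R^{-r}\,\Psi_R(X,\theta_RY).
\]
The map $(X,Y)\mapsto(X,\theta_RY)$ is the action of the element $m_R\in M(\bA)$ that is the scalar $\theta_R^{-i}$ on $V_i$. Composing $\Psi_R$ with it multiplies $\cZ$ by $\nu_\kappa(m_R)^{-1}\ll R^{C_2}$. By \eqref{eq:Gauss},
\[
\cZ(\cC_{a,\bn},\Phi_{r,c},\kappa)\ll\sum_{R=1,2,4,\dots}R^{C_1+C_2-r},
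\]
which is finite for large $r$. This proves (1). Part (2) follows from Step 1 by analytic continuation. \qed

\begin{remark}\label{rmk:optimal}
The tuple with $D=\Delta_a$ and $k=0$ gives the ordinary orbital integral of an element for which $e$ is cyclic. Let $\Delta_a=\prod\pi_i^{m_i}$ and $F_i=F[t]/(\pi_i)$. For $\chi=1$, the unramified factors of this integral are those of $\prod_i\prod_{j=1}^{m_i}\zeta_{F_i}(-js-j+1)$, by \cite[Propositions 5.8 and 5.10]{Lu}. So if $\Delta_a\ne1$, absolute convergence fails at $\Re(s)=-1$.
\end{remark}

\subsection{The central point}

\begin{theorem}\label{thm:central}
For all $\varphi$, $\chi$ and $a$ we have the absolutely convergent expansion
\[
I_a(\varphi,\chi,0)=\sum_{y\in\cY_a}\int_{N(\bA)\backslash G(\bA)}\Bigl(W_\varphi(z;g)\chi(\det g)+W_{\varphi^\top}(z;g)\chi(\det g)^{-1}\Bigr)\mathsf V(|\det g|)\rd g,
\]
where $z$ is a representative of $y$.
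\end{theorem}

\begin{proof}
Put $I(s)=I_a(\varphi,\chi,s)$. We first show that
\begin{equation}\label{eq:FE}
I(s)=I_a(\varphi^\top,\chi^{-1},-s).
\end{equation}
The transpose of a Rankin--Selberg parabolic subgroup is $G(F)$-conjugate to another one. So transposition preserves cuspidality. As $K_{\varphi^\top,a}(g)=K_{\varphi,a}((g^\top)^{-1})$, the identity for cuspidal $\varphi$ follows from \eqref{eq:cuspidal}. In general, replacing $\varphi$ by $\varphi'$ multiplies both sides by $\omega(s)$, and \eqref{eq:FE} follows.

By \eqref{eq:cuspidal}, the function $\omega(s)I(s)$ is entire and bounded in vertical strips. Since $\omega$ is periodic, $I$ is bounded on a doubly infinite, equally spaced sequence of horizontal segments across the strip $|\Re(s)|\le2$. It is bounded on the two boundary lines by Theorem \ref{thm:Lie} and \eqref{eq:FE}. The factor $(1-s^2)^n$ cancels its poles. So the residue theorem gives
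\[
I(0)=\frac1{2\pi i}\int_{\Re(s)=2}\bigl(I(-s)+I(s)\bigr)(1-s^2)^ne^{s^2}\frac{\mathrm ds}s .
\]
Expand $I_a(\varphi,\chi,-s)$ and $I_a(\varphi^\top,\chi^{-1},-s)$ by Theorem \ref{thm:Lie}, and apply Fubini's theorem.
\end{proof}

Theorem \ref{thm:B} is the case $\chi=\eta$, combined with Proposition \ref{prop:reduction} at $s=0$.

\section{Local Theory: Whittaker orbital integrals}\label{sec:local}

Let $v$ be a place of $F$ and let $\Re(s)<-1$. For $y\in\cY_a$ and $\varphi\in\cS(\fg(F_v))$, define $W_\varphi$ and $O_{y,v}(\varphi)=O_{y,v}(\varphi,\chi_v,s)$ by the same formulas over $F_v$.

Apply Theorem \ref{thm:Lie}(1) to the single orbit $y$, with $c$ so divisible that $\Phi_{r,c}(z)>0$. It shows that $O_{y,v}$ converges absolutely, and that
\begin{equation}\label{eq:measure}
\Phi\longmapsto\int_{M(F_v)}\Phi(z\cdot m)\chi(\det m)\nu_s(m)\rd m
\end{equation}
is a tempered measure on $\fz(F_v)$. It also shows that $O_y$ is the absolutely convergent product of the $O_{y,v}$, for suitably normalized local measures. In particular, the product of the unramified factors outside a large finite set of places is nonzero.

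\subsection{Support}

\begin{proposition}\label{prop:support}
We have $O_{y,v}(\varphi)=0$ in each of the following cases.
\begin{enumerate}
\item $\varphi$ vanishes on $\{Z\in\fg_a(F_v):D(Z)=D_y\}$.
\item $y$ is not regular, and $\varphi$ vanishes on the non-regular elements of $\fg_a(F_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=(X,Y)$ represent $y$ and put $D=D_y$. Part (1) holds because $D(X+U)=D$ for all $U\in\fn$. If $D$ is not prime to $\Delta_a/D$, then no $X+U$ is regular by Lemma \ref{lem:regular}(2), and (2) follows as well.

In the remaining case of (2), $V_1\cong F[t]/(D_1)$ with $D_1$ prime to $D$, and $\pi^2\mid D_1$ for some irreducible $\pi$. The ideal $\fr=(D_1/\pi)/(D_1)$ has square zero. For $\rho\in\fr\otimes F_v$, let $m(\rho)\in M(F_v)$ act trivially on $V_0$ and by $1+\rho(X_i)$ on $V_i$ for $i\ge1$. These elements form a unipotent group normalizing $N$. They commute with $X$ and with $Y_2,\dots,Y_k$, so
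\[
z\cdot m(\rho)=(X,Y-Y^\rho),\qquad Y^\rho=\rho(X_1)Y_1 .
\]
The map $\rho\mapsto Y^\rho$ is injective, because the image of $Y_1$ generates $V_1$.

In $O_{y,v}(\varphi)$ we integrate over this group first. By \eqref{eq:W} and Fourier inversion, $\int W_\varphi(z;m(\rho)g)\rd\rho$ is a constant multiple of
\[
\int_{\fn'(F_v)}\varphi\bigl((X+U)\cdot g\bigr)\psi(\tr YU)\rd U,\qquad \fn'=\{U\in\fn:\tr(Y^\rho U)=0\text{ for all }\rho\in\fr\}.
\]
It remains to show that $X+U$ is not regular for $U\in\fn'$.

We work over $\overline F_v$. Let $\lambda$ be a root of $\pi$, and let $x_1\in V_1$ span the $\lambda$-eigenspace of $X_1$. Since $D(\lambda)\ne0$, Lemma \ref{lem:module} shows that $(X_0-\lambda)V_0$ is a hyperplane in $\tV_0$. Take $\rho=D_1/(t-\lambda)$. Then $Y^\rho$ is nonzero, its image is the line through $x_1$, and it kills this hyperplane. So $Y^\rho=\ell(\cdot)x_1$, where $\ell$ is an equation of the hyperplane.

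For $U\in\fn'$ we get $\ell(Ux_1)=\tr(Y^\rho U)=0$. Hence $Ux_1=-(X_0-\lambda)x_0$ for some $x_0\in V_0$. Then $x_0+x_1\in V$ is an eigenvector of $X+U$ with eigenvalue $\lambda$, and $\lambda$ is a root of $\Delta_a/D$. By Lemma \ref{lem:regular}(1), $X+U$ is not regular.
\end{proof}

\subsection{Separation}
Fix a type $\bn=(n_0,n_1)$ with two blocks. Let $\cU\subset\fg$ be the open set on which $\dim V^+(Z)\ge n_0$.

\begin{lemma}\label{lem:separate}
Let $y_0\in\cY_a$ have type $\bn$.
\begin{enumerate}
\item $O_{y_0,v}$ does not vanish on $C_c^\infty(\cU(F_v))$.
\item Let $v$ be finite. There are $\varphi_j\in C_c^\infty(\cU(F_v))$ and sets $\cY^{(1)}\supset\cY^{(2)}\supset\cdots$ with intersection $\{y_0\}$, such that $O_{y,v}(\varphi_j)=1_{\cY^{(j)}}(y)$ for all $y\in\cY_a$ of type $\bn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fm_+\subset\fm$ be the open set on which $e$ is cyclic for $X_0$, and let $\overline N\subset G$ be opposite to $N$. The locus $\Sigma=\{\dim V^+(Z)=n_0\}$ is smooth and closed in $\cU$. The map
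\[
\fm_+\times\fn\times\overline N\to\Sigma,\qquad(X,U,\bar n)\mapsto(X+U)\cdot\bar n
\]
is an open immersion, since $V^+$ determines $\bar n$. Take $\phi\in C_c^\infty((\fm_+\times\fn)(F_v))$, and multiply it by a test function on $\overline N(F_v)$ of integral $1$. Extend the product by zero to $\Sigma(F_v)$, and then to some $\varphi\in C_c^\infty(\cU(F_v))$.

We compute $O_{y,v}(\varphi)$ on the big cell $NM\overline N$. Up to a positive constant independent of $y$, it is the value of \eqref{eq:measure} at $\widehat\phi$, the Fourier transform of $\phi$ along $\fn$. The measure \eqref{eq:measure} is nonzero on $\fm_+\times\fl$, and $\fl$ is dual to $\fn$. So its partial Fourier transform is nonzero on $\fm_+\times\fn$, which is (1).

If $v$ is finite, $\widehat\phi$ can be any element of $C_c^\infty((\fm_+\times\fl)(F_v))$. Choose a chart $\fs\times M$ from Lemma \ref{lem:chart} that contains $y_0$. Take for $\widehat\phi$ a suitable multiple of $1_{\mathsf B_j}\otimes1_J$. Here $J\subset M(F_v)$ is a small compact open subgroup, and the $\mathsf B_j\subset\fs(F_v)$ are compact open sets shrinking to the representative of $y_0$. This gives (2).
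\end{proof}

\section{Global Theory II: The group}\label{sec:globalII}

We keep the notation of Subsection \ref{subsec:reduction}. Then $O_y(f,\xi,s)=O_y(\varphi_{f,s},\chi,s)$ is a holomorphic function on $\Re(s)<-1$. The map $\fc_\sigma^{-1}\circ\alpha$ identifies the orbits in $\rG'_b$ with those in $\fg_a$ and preserves regularity. We use it to define $D(\gamma)$ for $\gamma\in\rG'_b$.

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:main}
Part (1) follows from Proposition \ref{prop:reduction} and Theorem \ref{thm:Lie}. Part (3) follows from Proposition \ref{prop:support}(2). The bijection in (2) was constructed in Subsection \ref{subsec:classes}. It remains to prove that $O_y=I_\gamma$ when $y$ and $\gamma$ are regular and $D_y=D(\gamma)$.

Besides \eqref{eq:Lu}, we use three properties of $I_\gamma$ from \cite[\S\S5.2, 5.3 and 6.1]{Lu}. It is a regularized product of local distributions $I_{\gamma,v}$, whose unramified values are the factors of a nonzero meromorphic $L$-function. Each $I_{\gamma,v}$ is supported on the closure of the orbit of $\gamma$. Finally, by construction, $I_{\gamma,v}$ is a nonzero multiple of the ordinary orbital integral on functions whose restriction to that orbit has compact support.

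Call $f_v\in C_c^\infty(\rG'(F_v))$ \emph{adapted} if it is supported on regular elements, and $D=D_y$ on the intersection of its support with $\rG'_b(F_v)$. By Lemma \ref{lem:regular}(2), every function supported close enough to $\gamma$ is adapted. Let $f=f_vf^v$ with $f_v$ adapted. Then \eqref{eq:Lu} reduces to $I_b(f,\xi,s)=I_\gamma(f,\xi,s)$. By Proposition \ref{prop:support}, part (1) reduces to $I_b(f,\xi,s)=O_y(f,\xi,s)$. So $O_y$ and $I_\gamma$ agree on all functions with an adapted component.

Fix two finite places $v$ and $w$. Choose $\phi=\phi_v\phi_w\phi'$ whose components at a large finite set of places, including $v$ and $w$, are nonnegative, nonzero at $\gamma$, and supported close to $\gamma$. Take unit functions at the other places. Then $\phi_v$ and $\phi_w$ are adapted, and $I_\gamma(\phi,\xi,s)\not\equiv0$. Any Euler product $J$ satisfies
\[
J(f_vf_wf')\,J(\phi)=J(\phi_vf_wf')\,J(f_v\phi_w\phi').
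\]
The choices $J=O_y$ and $J=I_\gamma$ give the same value to the last three factors. Hence they give the same value to the first, as meromorphic functions of $s$. The functions $f_vf_wf'$ span $\cS(\rG'(\bA))$, so $O_y=I_\gamma$. \qed

\begin{remark}
The family $(O_y)_y$ does not depend on $\sigma$, up to reindexing. Changing $\sigma$ replaces $Z$ by $(c_1Z+c_2)(c_3Z+c_4)^{-1}$, with $c_i\in F$ and $c_0=c_1c_4-c_2c_3\ne0$. This maps $X+\fn$ onto $X'+\fn$, where $X'$ is the image of $X$, and it preserves the ad\`elic measure. With $H=c_3X+c_4$, it induces $U\mapsto c_0H^{-1}UH^{-1}$ on $\fn/[\fn,\fn]$. So $Y$ is replaced by $Y'=c_0^{-1}HYH$. The pair $(X',Y')$ is again cyclic, and $[X',Y']=[X,Y]$.

In particular the global distribution $I_\gamma$ does not depend on $\sigma$. The corresponding local question is raised in \cite[Remark 5.13]{Lu}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:sharp}
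If $\Delta_b$ is squarefree, every $y$ is regular, so (1) implies (2) by Theorem \ref{thm:A}. Clearly (2) implies (3). Now assume that (3) holds at $s$ and that $\Delta_b$ is not squarefree. Then
\[
J=\sum_{y\text{ not regular}}O_y(\cdot,\xi,s)
\]
is also a finite sum of Euler products.

Let $d_0$ be the least degree of a repeated irreducible factor of $\Delta_b$, and put $\bn=(n-d_0,d_0)$. If $y$ is not regular, then $\Delta_b/D_y$ is divisible by such a factor. So either $y$ has type $\bn$, or its type has $n_0<n-d_0$. In the second case $O_{y,v}$ vanishes on $C_c^\infty(\cU(F_v))$, because $\dim V^+(X+U)=n_0$. The set $\cY'$ of non-regular $y$ of type $\bn$ is infinite, by Subsection \ref{subsec:classes}.

The map $\alpha$ is a surjective submersion on local points and $\Omega_s$ has no zeros. So every element of $C_c^\infty(\fg(F_v))$ agrees on $\fg_a(F_v)$ with the local component of some $\varphi_{f,s}$. Thus Lemma \ref{lem:separate} holds for test functions on the group.

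Fix a finite place $w$. As $f_w$ varies, the linear forms $f^w\mapsto J(f_wf^w)$ span a finite-dimensional space $\mathcal E$. Given $y_0\in\cY'$, take for $f_w$ the functions of Lemma \ref{lem:separate}(2). We find that $\mathcal E$ contains
\[
\sum_{y\in\cY'\cap\cY^{(j)}}O_y^w,\qquad\text{where }O_y^w=\prod_{v\neq w}O_{y,v}.
\]
By dominated convergence these forms tend pointwise to $O^w_{y_0}$. A finite-dimensional space of linear forms is closed under pointwise limits, so $O_{y_0}^w\in\mathcal E$.

Let $w'$ be a second finite place. For $y\in\cY'$, the forms $O_{y,w'}$ are linearly independent by Lemma \ref{lem:separate}(2). The forms $\prod_{v\ne w,w'}O_{y,v}$ are nonzero by Lemma \ref{lem:separate}(1). So the $O_y^w$ with $y\in\cY'$ are linearly independent. This contradicts $\dim\mathcal E<\infty$. \qed

\section{The case \texorpdfstring{$n=2$}{n=2}}\label{sec:two}

Let $n=2$ and $a=(t^2,t^3)$, so that $\Delta_a=t^2$. Write $E_{ij}$ for the matrix units. The set $\cY_a$ consists of two regular classes, of types $(2)$ and $(0,1,1)$, one class of type $(0,2)$, and a projective line of type $(1,1)$. The line is given by $X=E_{13}$ and $Y=y_0E_{23}+y_1E_{21}$, with $[y_0:y_1]\in\mathbb P^1(F)$.

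Take $y_1=1$ and apply Poisson summation in $y_0$. With the Iwasawa measure on $G(\bA)$, we get $\sum_{y_0\in F}O_{[y_0:1]}=\sum_{c\in F}J_c$ for $\Re(s)<-1$, where
\begin{align*}
J_c(\varphi,s)&=\int_{(\bA^\times)^2}\phi(m_1^{-1},cm_2,m_1m_2^{-1})\,\chi(m_1m_2)|m_1m_2|^s\rd m_1\rd m_2,\\
\phi(x_1,x_2,x_3)&=\int_K\int_\bA\varphi\bigl((x_1E_{13}+x_2E_{32}+xE_{12})\cdot k\bigr)\psi(xx_3)\chi(\det k)\rd x\rd k .
\end{align*}
The term $J_0$ is a double Tate integral. For $c\ne0$, the three arguments of $\phi$ have product $c$, so they range over a closed orbit of the torus. Hence $\sum_{c\ne0}J_c$ converges absolutely for all $s$.

\begin{proposition}
For $n=2$ and $\Delta_b$ the square of a linear polynomial, the identity \eqref{eq:Lu} fails at $s=0$ for some $f$, provided that $b$ corresponds to $a=(t^2,t^3)$.
\end{proposition}

\begin{proof}
At a finite place $w$, use the test functions built in the proof of Lemma \ref{lem:separate} for $\bn=(1,1)$. The local $J_c$ is then given by the formula above, with an arbitrary $\phi_w\in C_c^\infty(F_w^\times\times F_w^2)$. Let $\phi_w$ be the characteristic function of the set on which $x_1$ and $x_2$ lie in a fixed small open subgroup and $x_1x_2x_3\in\mathsf B_j$. Here the compact open sets $\mathsf B_j\subset F_w^\times$ shrink to $\{1\}$. Lift this function to an $f_w$ supported on $|\det\gamma_n|_w=1$, so that the $w$-component of $\varphi_{f,s}$ does not depend on $s$.

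The classes with $n_0=0$, the class $[1:0]$ and the term $J_0$ then contribute nothing. By Theorem \ref{thm:A} and analytic continuation, the difference of the two sides of \eqref{eq:Lu} is $\sum_{c\in F\cap\mathsf B_j}J_c(\varphi_{f,s},s)$ for all $s$. As $j\to\infty$, its value at $s=0$ tends to a nonzero multiple of $\prod_{v\ne w}J_{1,v}$. Almost all factors of this product are $1$. The others are nonzero for a suitable $f^w$, by the argument for Lemma \ref{lem:separate}(1).
\end{proof}

As an illustration, let $F=\Q$ and $\chi=1$, and let $\varphi=e^{-\pi|Z_\infty|^2}\otimes1_{\fg(\widehat{\mathbb Z})}$. Let $\zeta$ be the completed Riemann zeta function. The two regular classes give $\zeta(\pm s)\zeta(\pm2s-1)$. The class of type $(0,2)$ and the term $J_0$ give $\zeta(\pm s)\zeta(\pm2s)$. The class $[1:0]$ gives $\zeta(s)\zeta(-s)$. Applying Mellin inversion to $\sum_{c\neq0}J_c$, we obtain
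\[
I_a(\varphi,1,s)=\sum_\pm\zeta(\pm s)\bigl(\zeta(\pm2s-1)+\zeta(\pm2s)\bigr)+\zeta(s)\zeta(-s)+\frac1{2\pi i}\int_{\Re(u)=u_0}\zeta(u)\zeta(u+s)\zeta(u-s)\rd u
\]
for any $u_0>1+|\Re(s)|$. The poles of the individual terms at $s=0$ and $s=\pm\frac12$ cancel, as Theorem \ref{thm:coarse} requires.

\begin{remark}
In this example one cannot use the ordinary orbital integrals of the non-regular orbits instead. The elements $E_{13}+E_{32}+cE_{12}$, $c\in\Q$, lie in distinct orbits and have stabilizer $N$. Their orbital integrals are the continuations, in the sense of Tate, of
\[
\int_{(\bA^\times)^2}\varphi(x_1E_{13}+x_2E_{32}+cx_1x_2E_{12})\,|x_1|^{1-s}|x_2|^{1+s}\rd x_1\rd x_2 .
\]
For $c=1/p$, with $p$ a prime tending to infinity, this equals
\[
(1+o(1))\,\zeta(1-s)\zeta(1+s)\bigl(p^{s-1}+p^{-s-1}-p^{-2}\bigr).
\]
The sum over $p$ diverges for every real $s\notin\mathbb Z$.
\end{remark}

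\end{document}
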